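\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label=(\roman*)}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Real}{Re}
\newcommand{\defn}[1]{{\boldmath\bfseries#1}}
\newcommand{\dbbar}{\overline{\partial}_b}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\cmH}{\widetilde{\mathcal{H}}}
\newcommand{\cM}{\widetilde{M}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\sfz}{\mathsf{z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
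\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The CR Fr\"olicher inequalities]{The CR Fr\"olicher inequalities without strict pseudoconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Case showed that the second page of the Garfield spectral sequence of a closed, embeddable, strictly pseudoconvex CR manifold is finite-dimensional, is represented by harmonic forms, and satisfies Serre duality.
 We prove these statements for all closed, embeddable, weakly pseudoconvex CR manifolds.
 We also prove them, without embeddability, for all closed nondegenerate CR manifolds of signature $(a,b)$ with $|a-b|\neq1$.
 The restriction on the signature is optimal:
 In each signature $(a,a+1)$ we determine exactly which spaces on the second page can be infinite-dimensional, using examples built from totally real number fields.
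\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The Fr\"olicher spectral sequence~\cite{Frolicher} bounds the Betti numbers of a closed complex manifold by its Hodge numbers.
A CR manifold carries a similar spectral sequence, but its first page is usually infinite-dimensional, so a useful bound must come from a later page.
We recall what is known.

The \defn{Kohn--Rossi groups} $H^{p,q}(M)$ are the cohomology groups of the tangential Cauchy--Riemann operator $\dbbar$; see~\cite{KohnRossi}.
Kohn~\cite{Kohn1965,FollandKohn} proved that if $M$ is closed and its Levi form is nondegenerate of signature $(a,b)$, then
\begin{equation}
 \label{eqn:kohn}
 \dim H^{p,q}(M)<\infty \qquad\text{for } q\notin\{a,b\}.
\end{equation}

The \defn{Garfield spectral sequence} $E_r^{p,q}$ starts from the Kohn--Rossi groups and converges to de Rham cohomology.
Garfield~\cite{Garfield} obtained it from the bigraded Rumin complex~\cite{GarfieldLee}.
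It also arises from Tanaka's filtration of the de Rham complex~\cite{Tanaka}, which requires no assumption on the Levi form.
The spaces $E_2^{p,0}$ are Tanaka's holomorphic de Rham cohomology groups.

The \defn{CR Fr\"olicher inequalities} of Case~\cite{Case} are
\begin{equation}
 \label{eqn:frolicher}
 \dim H^k(M;\bC)\leq\sum_{p+q=k}\dim E_2^{p,q}<\infty .
\end{equation}
The first inequality is formal, and the substance is in the second.
Case proved it for closed, embeddable, strictly pseudoconvex manifolds, together with a Hodge isomorphism and Serre duality for $E_2^{p,q}$.
To do so, he inverted an analogue of Popovici's nonlocal Laplacian~\cite{Popovici} in the Heisenberg calculus.
We know of no extension of this theorem to other Levi forms, although finiteness in signature $(a,a)$ follows formally from~\eqref{eqn:kohn}.

We have two goals.
The first is to remove the assumption of strict pseudoconvexity.
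Throughout, CR manifolds are of hypersurface type and signatures are ordered so that $a\leq b$.

\begin{theorem}
 \label{main}
 Let $(M^{2n+1},T^{1,0})$, $n\geq1$, be a closed CR manifold.
 Suppose that one of the following holds:
 \begin{enumerate}
  \item $M$ is embeddable and pseudoconvex;
  \item $M$ is nondegenerate of signature $(a,b)$, $b\neq a+1$; or
  \item $M$ is nondegenerate of signature $(a,a+1)$, and $\dbbar$ has closed range in $L^2$ on $(p,a)$-forms for every $p$.
 \end{enumerate}
 Then each $E_2^{p,q}$ is isomorphic to a finite-dimensional space $\cmH^{p,q}$ of harmonic forms.
 In particular, \eqref{eqn:frolicher} holds.
 Moreover, if $M$ is oriented, then integration induces a perfect pairing $E_2^{p,q}\times E_2^{n+1-p,n-q}\to\bC$.
\end{theorem}

The spaces $\cmH^{p,q}$ are described in Definition~\ref{defn:harmonic}.
There is no finite type assumption in~(i), and the Levi form may vanish on an open set.
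Equality of the two dimensions in~\eqref{eqn:frolicher} is attained in every signature; see Example~\ref{ex:equality}.

The second goal is to show that these hypotheses are needed.
In the exceptional signatures we have a complete answer in each bidegree.

\begin{theorem}
 \label{exceptional}
 Let $a\geq0$ and $n=2a+1$.
 Set
 \[ \mathcal{I}:=\{(p,a+1):0\leq p\leq n-1\}\cup\{(p,a):2\leq p\leq n+1\} . \]
 \begin{enumerate}
  \item On any closed CR manifold of signature $(a,a+1)$, the space $E_2^{p,q}$ is finite-dimensional for $(p,q)\notin\mathcal{I}$, and $E_3^{p,q}$ is finite-dimensional for all $(p,q)$.
  \item There is a closed, real-analytic CR manifold of signature $(a,a+1)$ such that $E_2^{p,q}$ is infinite-dimensional for every $(p,q)\in\mathcal{I}$.
 \end{enumerate}
\end{theorem}

\begin{corollary}
 The inequalities~\eqref{eqn:frolicher} hold on all closed nondegenerate CR manifolds of signature $(a,b)$ if and only if $b\neq a+1$.
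\end{corollary}

Taking $a=0$ shows that embeddability cannot be omitted from Case's theorem, nor from Theorem~\ref{main}(i).
Example~\ref{ex:embedded} shows that pseudoconvexity cannot be omitted from Theorem~\ref{main}(i) when $n\geq2$.
We do not know whether it can be omitted when $n=1$.

The proof of Theorem~\ref{main} rests on one observation:
If $\dbbar+\dbbar^\ast$ has a compact partial inverse, then the operator $d_1+d_1^\ast$ on the first page is a direct summand of a compact perturbation of the elliptic operator $d+d^\ast$.
As in~\cite{Popovici,Case}, we realize $d_1$ by projecting onto $\dbbar$-harmonic forms, but we need no description of the singularities of this projection.

In the weakly pseudoconvex case the partial inverse need not be compact on $L^2$, so we change the inner product.
We use Kohn's weights $e^{-t\phi}$~\cite{Kohn1973}, with opposite signs on the two halves of the characteristic set, as in work of Nicoara~\cite{Nicoara} and Kohn and Nicoara~\cite{KohnNicoara}.
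We let $t$ grow like the logarithm of the frequency, which amounts to using a Sobolev space of variable order (cf.~\cite{FaureRoySjostrand}).
In dimension three we also use Baracco's closed range theorem~\cite{Baracco}.

The manifolds in Theorem~\ref{exceptional} are quotients of tubes, in the spirit of Barrett's nonembeddable three-torus~\cite{Barrett}.
They are made compact by the units of a number field, a device used in contact topology by Massot, Niederkr\"uger, and Wendl~\cite{MNW}.

In Section~\ref{sec:bg} we fix our conventions.
In Section~\ref{sec:weights} we introduce the weighted operators, and in Section~\ref{sec:compact} we prove that the partial inverse is compact.
In Section~\ref{sec:hodge} we deduce Theorem~\ref{main}.
In Section~\ref{sec:exceptional} we prove Theorem~\ref{exceptional}.
In Section~\ref{sec:examples} we give the two remaining examples.

\section{CR manifolds and the Garfield spectral sequence}
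\label{sec:bg}

In this section we define the spectral sequence and express its first two differentials in a local frame.
Unlike~\cite{Case}, we allow the Levi form to degenerate.

\begin{definition}
 A \defn{CR manifold} $(M^{2n+1},T^{1,0})$ is a connected manifold with an involutive rank $n$ subbundle $T^{1,0}\subset TM\otimes\bC$ which meets its conjugate $T^{0,1}$ trivially.
 The \defn{characteristic set} $\Sigma\subset T^\ast M\setminus0$ consists of the real covectors which annihilate $T^{1,0}$.
 The \defn{Levi form} of a local section $\theta$ of $\Sigma$ is $h(Z,Z^\prime):=-i\,d\theta(Z,\overline{Z^\prime})$.
 We say that $M$ is
 \begin{enumerate}
  \item \defn{pseudoconvex} if $\Sigma$ has a global section with $h\geq0$;
  \item \defn{nondegenerate of signature $(a,b)$}, $a+b=n$, if near each point $\Sigma$ has a section for which $h$ has $a$ negative and $b$ positive eigenvalues; and
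  \item \defn{embeddable} if there is an embedding $f\colon M\to\bC^N$ whose components are annihilated by $T^{0,1}$.
 \end{enumerate}
\end{definition}

Let $\Omega=\bigoplus\Omega^k$ be the algebra of smooth complex-valued forms.
Let $F^p$ be the $p$-th power of the ideal generated by the one-forms which annihilate $T^{0,1}$.
Then $dF^p\subset F^p$ and $F^{n+2}=0$.

\begin{definition}
 \label{defn:ss}
 Set $\mZ_r^{p,q}:=\{\omega\in F^p\cap\Omega^{p+q}:d\omega\in F^{p+r}\}$.
 The \defn{Garfield spectral sequence} has pages
 \[ E_r^{p,q}:=\mZ_r^{p,q}\big/\bigl(\mZ_{r-1}^{p+1,q-1}+d\mZ_{r-1}^{p-r+1,q+r-2}\bigr) \]
 and differentials $d_r\colon E_r^{p,q}\to E_r^{p+r,q-r+1}$ induced by $d$.
\end{definition}

This is consistent with the usage in~\cite{Case}.

\begin{lemma}
 If $M$ is nondegenerate and $r\geq1$, then $E_r^{p,q}$ agrees with the corresponding space defined by the bigraded Rumin complex.
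\end{lemma}

\begin{proof}
 In~\cite[Sections~3--5]{Case} the Rumin complex is realized as the image of a projection $1-d\Gamma-\Gamma d$ on $\Omega$, and the filtration given by its bigrading is the restriction of $F^p$.
 The map $\Gamma$ annihilates multiples of $\theta$, and sends a horizontal form of type $(p,q)$ to the product of $\theta$ and a horizontal form of type $(p-1,q-1)$.
 Thus $\Gamma F^p\subset F^p$, and the inclusion of the Rumin complex is a filtered homotopy equivalence.
\end{proof}

Until the end of Section~\ref{sec:hodge}, we assume that $M$ satisfies the hypotheses of Theorem~\ref{main}.
We refer to~(i) as the \defn{pseudoconvex case}, and there we set $(a,b):=(0,n)$.
We refer to~(ii) and~(iii) as the \defn{nondegenerate case}.

Fix a section $\theta$ of $\Sigma$ and a real vector field $T$ with $\theta(T)=1$.
In the pseudoconvex case we take $h\geq0$ and give $T^{1,0}$ the hermitian metric induced by $f$.
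In the nondegenerate case $\theta$ and $T$ need only be defined up to a common sign, and we choose a hermitian metric for which $h$ has eigenvalues $\pm1$.
Set $\tau(\xi):=\xi(T)$ and $\Sigma^\pm:=\Sigma\cap\{\pm\tau>0\}$.

An \defn{adapted frame} consists of $Z_0:=T$, a local unitary frame $Z_1,\dotsc,Z_n$ of $T^{1,0}$, and the conjugates $Z_{\bar\alpha}$.
We declare such frames to be orthonormal.
Let $\{\theta^j,\theta^{\bar\alpha}\}$, $0\leq j\leq n$, $1\leq\alpha\leq n$, be the dual coframe.
Denote exterior multiplication by these forms by $e_j$ and $e_{\bar\alpha}$, and their adjoints by $\iota_j$ and $\iota_{\bar\alpha}$.
The space $\mC^{p,q}$ of \defn{$(p,q)$-forms} is locally spanned by products of $p$ of the $\theta^j$ and $q$ of the $\theta^{\bar\alpha}$.
Then $F^p=\bigoplus_{j\geq p}\mC^{j,\bullet}$, and $d$ is the sum of operators $\dbbar$ and $d^\prime$ of bidegrees $(0,1)$ and $(1,0)$ and a bundle map of bidegree $(2,-1)$.
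Modulo bundle maps,
\begin{equation}
 \label{eqn:local}
 \dbbar\equiv\sum_\alpha e_{\bar\alpha}Z_{\bar\alpha},\qquad d^\prime\equiv\sum_je_jZ_j .
\end{equation}
Moreover, $\dbbar^2=0$ and $\dbbar d^\prime+d^\prime\dbbar=0$.
The page $E_1$ is the cohomology of $\dbbar$, and $d_1$ is induced by $d^\prime$.

We write $\Psi^r$ for the pseudodifferential operators with symbols in $S^r_{1,0}$, and set $\Psi^{r+}:=\bigcap_{\varepsilon>0}\Psi^{r+\varepsilon}$.
We freely use their basic calculus~\cite{Hormander,Taylor}, including the sharp G\aa rding inequality for systems:
If $P\in\Psi^1$ has a nonnegative hermitian symbol modulo $S^0$, then $\Real(Pu,u)\geq-C\|u\|^2$.
An operator is \defn{scalar} in an adapted frame if it acts on every coefficient by the same operator.

Fix a unitary connection which preserves bidegrees, and set $\Lambda:=(1+\nabla^\ast\nabla)^{1/2}$.
The Sobolev space $H^s$ has norm $\|u\|_s:=\|\Lambda^su\|$.
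Modulo $\Psi^{-1+}$, the operator $\log\Lambda$ has symbol $\ell:=\frac12\log(1+|\xi|^2)$.
Finally, recall that if $K$ is a compact operator defined on a Hilbert space $X$ which embeds continuously in $H^{-s}$, then for each $\varepsilon>0$,
\begin{equation}
 \label{eqn:ehrling}
 \|Kv\|\leq\varepsilon\|v\|_X+C_\varepsilon\|v\|_{-s} .
\end{equation}

\section{Some weighted operators}
\label{sec:weights}

In this section we conjugate $\dbbar$ and $d^\prime$ by an automorphism $W=e^A$ of $\Omega$.
In the nondegenerate case we take $\phi:=0$, $A:=0$, and $W:=1$.

In the pseudoconvex case, set $\phi:=|f|^2$.
Choose a real symbol $\kappa\leq0$ of order zero such that $\kappa=\mp\phi-\max\phi$ for $|\xi|\geq1$ in a conic neighborhood of $\Sigma^\pm$.
Let $\{\chi_\nu\}$ be a finite partition of unity subordinate to charts with adapted frames.
Let $A_\nu$ be supported in the $\nu$-th chart, scalar in the $\nu$-th frame, and have symbol $\chi_\nu\kappa\ell$.
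Set $A:=\sum A_\nu$.
Then $A\in\Psi^{0+}$ preserves bidegrees and, modulo $\Psi^{-1+}$, has the scalar symbol $\kappa\ell$.

\begin{lemma}
 \label{weight}
 The series $W:=e^A$ defines an automorphism of each $\mC^{p,q}$.
 Moreover,
 \begin{enumerate}
  \item there is a $\sigma>0$ such that $W^{\pm1}\colon H^{s+\sigma}\to H^s$ is bounded for all $s\in\bR$;
  \item $W$ is bounded on $L^2$; and
  \item if $P\in\Psi^r$, then $WPW^{-1}\equiv P+[A,P]\mod\Psi^{(r-2)+}$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Write $A=B_1\log\Lambda+B_2$ with $B_1,B_2\in\Psi^0$.
 Since $\Lambda^sB_1\Lambda^{-s}-B_1\in\Psi^{-1}$, for every $\varepsilon>0$ we have
 \[ \|Au\|_s\leq c\|(\log\Lambda)u\|_s+C_s\|u\|_s\leq(c/\varepsilon+C_s)\|u\|_{s+\varepsilon} , \]
 where $c$ is independent of $s$ and $C_s$ is locally bounded in $s$.
 Iterating with $\varepsilon=\sigma/k$ gives $\|A^ku\|_s\leq(ck/\sigma+C_{s,\sigma})^k\|u\|_{s+\sigma}$.
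 Hence the series $e^{tA}$ converges absolutely as a map $H^{s+\sigma}\to H^s$ when $\sigma>ec|t|$, and it defines a one-parameter group on $\Omega$.
 This proves~(i).

 Since $\kappa\leq0$, the sharp G\aa rding inequality gives $\Real(Au,u)\leq C\|u\|^2$.
 Differentiating $\|e^{tA}u\|^2$ yields~(ii).

 Finally, $\ad_A^kP\in\Psi^{(r-k)+}$, and Taylor's formula reads
 \[ WPW^{-1}=\sum_{j<k}\frac{\ad_A^jP}{j!}+\int_0^1\frac{(1-t)^{k-1}}{(k-1)!}e^{tA}(\ad_A^kP)e^{-tA}\,dt . \]
 The integral maps $H^s$ to $H^{s+k-r-1-2\sigma}$.
 Thus $WPW^{-1}$ differs from an asymptotic sum of $\sum\ad_A^jP/j!$ by a smoothing operator.
\end{proof}

\begin{definition}
 The \defn{weighted operators} are $\delta:=W\dbbar W^{-1}$ and $\delta^\prime:=Wd^\prime W^{-1}$.
 We set
 \[ D:=\delta+\delta^\ast,\qquad Q:=\delta^\prime+(\delta^\prime)^\ast,\qquad R:=DQ+QD . \]
\end{definition}

The weight does not disturb the algebraic structure of~\eqref{eqn:local}.

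\begin{lemma}
 \label{structure}
 In any adapted frame, $\delta\equiv\sum e_{\bar\alpha}L_\alpha\mod\Psi^0$, where $L_\alpha$ is scalar and $L_\alpha-Z_{\bar\alpha}\in\Psi^{0+}$ has symbol $\pm(Z_{\bar\alpha}\phi)\ell$ near $\Sigma^\pm$.
 Moreover, $D$ is elliptic away from $\Sigma$, the operator $D+Q$ is elliptic, and $R\in\Psi^1$.
\end{lemma}

\begin{proof}
 In the $\nu$-th frame, $[A_\nu,\dbbar]\equiv\sum e_{\bar\alpha}[A_\nu,Z_{\bar\alpha}]\mod\Psi^{-1+}$.
 The leading symbol of this operator is exterior multiplication by a $(0,1)$-covector, a description which is independent of the frame.
 Near $\Sigma^\pm$ the covector is $\pm\ell\,\dbbar(\chi_\nu(\phi\pm\max\phi))$ modulo $S^0$.
 Summing over $\nu$ and using Lemma~\ref{weight} gives the formula for $\delta$.
 In the same way, $\delta^\prime\equiv\sum e_jL_j^\prime\mod\Psi^0$ with $L_j^\prime$ scalar and $L_j^\prime-Z_j\in\Psi^{0+}$.

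 It follows that $D^2$ has principal symbol $\sum|\xi(Z_{\bar\alpha})|^2$ and that $D+Q\equiv d+d^\ast$ modulo $\Psi^{0+}$.
 Since $\iota_{\bar\alpha}$ and $e_j$ anticommute,
 \[ \delta^\ast\delta^\prime+\delta^\prime\delta^\ast\equiv\sum\iota_{\bar\alpha}e_j[L_\alpha^\ast,L_j^\prime]\equiv0\mod\Psi^1 . \]
 Since $\delta\delta^\prime+\delta^\prime\delta=0$, the operator $R$ is the sum of this operator and its adjoint.
\end{proof}

Set $\Dom D:=\{u\in L^2:Du\in L^2\}$, with norm $\|u\|_D^2:=\|Du\|^2+\|u\|^2$.
By Friedrichs' lemma, smooth forms are dense in $\Dom D$, and so $D$ is self-adjoint.
The identity $\|Du\|^2=\|\delta u\|^2+\|\delta^\ast u\|^2$ shows that the spectral projections of $D^2$ preserve bidegrees.
Operators in $\Psi^0$ with scalar principal symbol preserve $\Dom D$.

We also need the operators $J_\eta:=(\Lambda^{-1}+\eta)^{-1}\in\Psi^0$, $0<\eta\leq1$, which increase to $\Lambda$ as $\eta\to0$.
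They form a bounded family in $\Psi^1$.

\begin{lemma}
 \label{mollifier}
 For each $s\in\bN$, the operators $J_\eta^sDJ_\eta^{-s}-D$ form a bounded family in $\Psi^0$.
\end{lemma}

\begin{proof}
 Apply the identity $J_\eta PJ_\eta^{-1}-P=J_\eta[P,\Lambda^{-1}]$ and induct on $s$.
\end{proof}

\section{Compactness of the partial inverse}
\label{sec:compact}

In this section we show that $D$ has a compact inverse on $(\ker D)^\perp$.
In the nondegenerate case this is essentially known:
For $(0,q)$-forms, see Kohn~\cite{Kohn1986} for the closed range property, and Burns and Epstein~\cite{BurnsEpstein} and Hsiao and Marinescu~\cite{HsiaoMarinescu} for the discreteness of the positive spectrum.
We treat both cases and all bidegrees together.

\begin{definition}
 In the nondegenerate case, the \defn{index} of $\xi\in\Sigma$ is the number of negative eigenvalues of $\tau(\xi)h$.
 In the pseudoconvex case, the index is $0$ on $\Sigma^+$ and $n$ on $\Sigma^-$.
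\end{definition}

Thus the index is always $a$ or $b$.
The basic estimate holds in every degree other than the index.

\begin{lemma}
 \label{microlocal}
 Let $B\in\Psi^0$.
 If the microsupport of $B$ contains no point of $\Sigma$ of index $q$, then $B$ is compact from the space of $(p,q)$-forms in $\Dom D$ to $L^2$.
\end{lemma}

\begin{proof}
 By ellipticity and a microlocal partition of unity, we may assume that $B$ is scalar in an adapted frame and is microsupported in a small conic neighborhood of a point of $\Sigma^\pm$ whose index is not $q$.
 Let $u\in\mC^{p,q}$ and set $v:=Bu$.
 Since $\log\Lambda$ has compact resolvent, it is enough to prove that
 \begin{equation}
  \label{eqn:log-estimate}
  ((\log\Lambda)v,v)\leq C\|u\|_D^2 .
 \end{equation}

 We compute in this neighborhood modulo $\Psi^0$, and identify symbols with operators.
 Write $[Z_\beta,Z_{\bar\alpha}]=-ih_{\beta\bar\alpha}T+x^\gamma Z_\gamma+y^\gamma Z_{\bar\gamma}$, where $\gamma$ is summed and $x^\gamma,y^\gamma$ depend on $\alpha,\beta$.
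 Since $L_\beta^\ast\equiv-Z_\beta\pm(Z_\beta\phi)\ell$, we find that
 \begin{equation}
  \label{eqn:commutator}
  [L_\alpha,L_\beta^\ast]\equiv c_{\alpha\beta}-x^\gamma L_\gamma^\ast+y^\gamma L_\gamma,\qquad c_{\alpha\beta}:=\tau h_{\beta\bar\alpha}\pm\ell\phi_{\beta\bar\alpha},
 \end{equation}
 where $\phi_{\beta\bar\alpha}:=(Z_{\bar\alpha}Z_\beta+x^\gamma Z_\gamma)\phi+(Z_\beta Z_{\bar\alpha}-y^\gamma Z_{\bar\gamma})\phi$.
 In the pseudoconvex case, the equations $Z_{\bar\alpha}f=0$ give
 \begin{align*}
  (Z_{\bar\alpha}Z_\beta+x^\gamma Z_\gamma)\phi&=Z_\beta f\cdot\overline{Z_\alpha f}+ih_{\beta\bar\alpha}\,\bar f\cdot Tf,\\
  (Z_\beta Z_{\bar\alpha}-y^\gamma Z_{\bar\gamma})\phi&=Z_\beta f\cdot\overline{Z_\alpha f}-ih_{\beta\bar\alpha}\,f\cdot T\bar f .
 \end{align*}
 The matrix $Z_\beta f\cdot\overline{Z_\alpha f}$ is the identity, $h\geq0$, and $\ell=o(|\tau|)$.
 Therefore the hermitian matrix $c=(c_{\alpha\beta})$ satisfies $\pm c\geq2\ell$ for large $|\xi|$.
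 In the nondegenerate case, we choose the frame so that $c$ is diagonal with entries $\pm\tau$.

 Set $X:=\sum e_{\bar\alpha}L_\alpha$.
 For any $I\subset\{1,\dotsc,n\}$, the anticommutation relations give
 \[ X^\ast X+XX^\ast=\sum_{\alpha\notin I}L_\alpha^\ast L_\alpha+\sum_{\alpha\in I}L_\alpha L_\alpha^\ast+\sum_{\alpha,\beta}e_{\bar\alpha}\iota_{\bar\beta}[L_\alpha,L_\beta^\ast]-\sum_{\alpha\in I}[L_\alpha,L_\alpha^\ast] . \]
 Apply this to $v$ and pair with $v$.
 The left-hand side is at most $C\|u\|_D^2$.
 For each $\gamma$, the first two sums contribute either $\|L_\gamma v\|^2$ or $\|L_\gamma^\ast v\|^2$.
 After an integration by parts, either one absorbs the terms of~\eqref{eqn:commutator} containing $L_\gamma$ and $L_\gamma^\ast$, at the cost of $C\|u\|^2$.
 Hence
 \[ \Real(\mathcal{M}v,v)\leq C\|u\|_D^2,\qquad\mathcal{M}:=\sum_{\alpha,\beta}c_{\alpha\beta}e_{\bar\alpha}\iota_{\bar\beta}-\sum_{\alpha\in I}c_{\alpha\alpha} . \]
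 On $(p,q)$-forms, the eigenvalues of $\sum c_{\alpha\beta}e_{\bar\alpha}\iota_{\bar\beta}$ are the sums of $q$ eigenvalues of $c$.
 Take $I:=\{\alpha:c_{\alpha\alpha}<0\text{ for large }|\xi|\}$.
 Then $|I|$ is the index, so $|I|\neq q$.
 In the nondegenerate case we obtain $\mathcal{M}\geq|\tau|$.
 In the pseudoconvex case we obtain $\mathcal{M}\geq2q\ell$ near $\Sigma^+$ and $\mathcal{M}\geq2(n-q)\ell$ near $\Sigma^-$.
 Thus $\mathcal{M}\geq\ell$ for large $|\xi|$, and the sharp G\aa rding inequality yields~\eqref{eqn:log-estimate}.
\end{proof}

Given $K>0$, let $V=\bigoplus V^{p,q}$ be the spectral subspace of $D^2$ for the interval $(0,K]$.
The operators $\delta$ and $\delta^\ast$ act boundedly on $V$, and their kernels in $V$ meet trivially.
Weakly pseudoconvex three-manifolds require the following regularity statement.

\begin{lemma}
 \label{smoothing}
 In the pseudoconvex case with $n=1$, the map $\delta\colon V^{0,0}\to H^s$ is bounded for every $s\in\bN$.
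\end{lemma}

\begin{proof}
 Let $\Pi_q$ be the orthogonal projection onto $V^{0,q}$.
 Let $B\in\Psi^0$ preserve bidegrees, have scalar principal symbol, and be microlocally equal to $1$ near $\Sigma^-$ and to $0$ near $\Sigma^+$.
 Set $P:=J_\eta^sB$.
 All constants below are independent of $\eta$.

 Since $D$ is elliptic on the microsupport of $[D,B]$, for $u\in V$ we have $\|[D,B]u\|_s\leq C(\|D^su\|+\|u\|)\leq C\|u\|$.
 Lemma~\ref{mollifier} then gives
 \begin{equation}
  \label{eqn:DP}
  \|[D,P]u\|\leq C(\|Pu\|+\|u\|)\qquad\text{for }u\in V .
 \end{equation}
 Consider the finite operator norms $x:=\|P\Pi_0\|$ and $y:=\|PD\Pi_0\|$.
 From~\eqref{eqn:DP} and the identity
 \[ \|PDu\|^2=(Pu,PD^2u)+(Pu,[D,P]Du)-([D,P]u,PDu) \]
 we obtain $y^2\leq Kx^2+C(x+1)(y+1)$.
 Hence $y\leq C(x+1)$.

 Now choose $B_1\in\Psi^0$ microlocally equal to $1$ near the microsupport of $B$ and to $0$ near $\Sigma^+$.
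 Then $(1-B_1)P$ is uniformly bounded on $L^2$.
 Applying Lemma~\ref{microlocal} and~\eqref{eqn:ehrling} to $B_1$ gives $\|Pu\|\leq\varepsilon\|Pu\|_D+C_\varepsilon\|u\|$ for $u\in V^{0,0}$.
 Thus $x\leq\varepsilon C(x+y+1)+C_\varepsilon$.
 Taking $\varepsilon$ small shows that $x$ and $y$ are bounded independently of $\eta$.
 Therefore $B\Pi_0$ and $BD\Pi_0$ are bounded from $L^2$ to $H^s$.
 The same argument applies to $(1-B)\Pi_1$.
 The conclusion follows because $\delta\Pi_0=BD\Pi_0+(1-B)\Pi_1D\Pi_0$.
\end{proof}

We can now prove the main result of this section.

\begin{proposition}
 \label{discrete}
 For every $K>0$, the space $V$ is finite-dimensional.
\end{proposition}

\begin{proof}
 Set $Y^{p,q}:=V^{p,q}\cap\ker\delta^\ast$.
 Since $\delta^\ast\colon V^{p,q}\to Y^{p,q-1}$ has kernel $Y^{p,q}$, it suffices to show that each $Y^{p,q}$ is finite-dimensional.
 Lemma~\ref{microlocal}, with $B=1$, shows that $V^{p,q}$ is finite-dimensional for $q\notin\{a,b\}$.
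 Since $Y^{p,q}\subset V^{p,q}$ and $\delta\colon Y^{p,q}\to V^{p,q+1}$ is injective, we are done unless $q=a$ and $b=a+1$.
 Three cases remain.

 \textbf{Case 1}: Hypothesis~(iii) of Theorem~\ref{main} holds.

 In $V$, the kernel of $\delta$ is the closure of its image.
 Since the projection onto $V$ commutes with $\delta$, the space $Y^{p,a}$ is orthogonal to the $L^2$-kernel of $\delta=\dbbar$.
 The closed range hypothesis gives a $c>0$ with $\|\delta u\|\geq c\|u\|$ on $Y^{p,a}$.
 Suppose that $(u_j)$ is an orthonormal sequence in $Y^{p,a}$.
 Let $B\in\Psi^0$ preserve bidegrees, have scalar principal symbol, and be microlocally equal to $1$ near the points of index $a$ and to $0$ near those of index $a+1$.
 By Lemma~\ref{microlocal}, the sequences $(1-B)u_j$, $[\delta,B]u_j$, and $B\delta u_j$ tend to zero in $L^2$.
 Therefore
 \[ \|\delta u_j\|^2=((1-B)u_j,\delta^\ast\delta u_j)+([\delta,B]u_j+B\delta u_j,\delta u_j)\to0 , \]
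 a contradiction.

 \textbf{Case 2}: The pseudoconvex case with $n=1$ and $p=0$.

 By Lemma~\ref{smoothing}, the map $\delta\colon V^{0,0}\to H^s$ is compact for every $s$.
 In particular, $V^{0,0}$ has an orthonormal basis of smooth eigenfunctions of $\delta^\ast\delta$.
 Let $v$ be a finite linear combination of them.
 Baracco~\cite{Baracco} proved that $\dbbar$ has closed range in $L^2$ on every closed, pseudoconvex CR submanifold of $\bC^N$ of hypersurface type; we use this only for functions.
 It provides a $u_0\in L^2$ with $\dbbar u_0=0$ and $\|W^{-1}v-u_0\|\leq C\|\dbbar W^{-1}v\|$.
 By Lemma~\ref{weight}, $Wu_0$ is in $L^2$.
 It lies in $\ker D$, and so is orthogonal to $v$.
 Thus
 \[ \|v\|\leq\|v-Wu_0\|\leq C\|W^{-1}\delta v\|\leq C\|\delta v\|_\sigma . \]
 A compact operator which is bounded below has finite-dimensional domain.

 \textbf{Case 3}: The pseudoconvex case with $n=1$ and $p\in\{1,2\}$.

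 Since $f$ is a CR embedding, the differentials of its components span the $(1,0)$-covectors.
 Hence $\rho(u):=\sum_{|I|=p}u_I\,df^I$ is a surjective bundle map from tuples of functions to $(p,0)$-forms, and it preserves $\ker\dbbar$.
 Let $\rho^\prime$ be a smooth right inverse.
 Suppose that $(v_j)$ is an orthonormal sequence in $V^{p,0}$, and set $u_j:=\rho^\prime v_j$.
 The formula for $\delta$ in Lemma~\ref{structure} shows that $(u_j)$ is bounded in $\Dom D$, and it tends weakly to zero.
 Let $u_j^\prime$ be the orthogonal projection of $u_j$ onto $\ker D$.
 Since Case~2 holds for every $K$, we have $u_j-u_j^\prime\to0$ in $L^2$.
 By Lemma~\ref{weight}, $W\rho W^{-1}-\rho$ is compact on $L^2$.
 Hence $v_j-W\rho W^{-1}u_j^\prime\to0$.
 But $W\rho W^{-1}u_j^\prime\in\ker D$ is orthogonal to $v_j$, a contradiction.
\end{proof}

\section{A Hodge theorem for the second page}
\label{sec:hodge}

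In this section we prove Theorem~\ref{main}.
The Levi form enters only through Proposition~\ref{discrete}.

Let $S$ be the orthogonal projection onto $\ker D$.
Let $G$ be the \defn{partial inverse} of $D$, so that $GS=0$ and $DG=GD=1-S$.
Proposition~\ref{discrete} states that $G$ is compact on $L^2$.
We begin with a version of Kohn and Nirenberg's regularity theorem~\cite{KohnNirenberg} which allows $\ker D$ to be infinite-dimensional.

\begin{lemma}
 \label{regularity}
 For every $s\in\bZ$, the operator $S$ is bounded on $H^s$ and $G$ is compact on $H^s$.
\end{lemma}

\begin{proof}
 By duality we may assume that $s>0$.
 Let $C_s$ bound the $L^2$-norms of the operators in Lemma~\ref{mollifier}.
 Choose $r>4C_s$ such that $\pm r$ are not eigenvalues of $D$, and let $\lambda\in\bC$ satisfy $|\lambda|=r$.
 The spectral projection onto $0<|D|\leq2r$ has finite rank, so~\eqref{eqn:ehrling} gives
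 \[ \|v\|\leq r^{-1}\|(D-\lambda)v\|+\tfrac14\|v\|+C\|v\|_{-s}\qquad\text{for }v\in\Dom D . \]
 Given $g\in H^s$, apply this to $v=J_\eta^su$, where $u:=(D-\lambda)^{-1}g$.
 Since $\|(D-\lambda)v\|\leq\|g\|_s+C_s\|v\|$, we obtain $\|J_\eta^su\|\leq C(\|g\|_s+\|u\|)$.
 Letting $\eta\to0$ shows that $(D-\lambda)^{-1}$ is bounded on $H^s$, uniformly for $|\lambda|=r$.

 By contour integration, the spectral projection $\Pi$ onto $|D|<r$ is bounded on $H^s$.
 The range of $\Pi-S$ is finite-dimensional, and so it equals its dense subspace $\Pi D\Omega\subset H^s$.
 Therefore $S$ and
 \[ G=G(\Pi-S)+\frac{1}{2\pi i}\oint_{|\lambda|=r}(D-\lambda)^{-1}\,\frac{d\lambda}{\lambda} \]
 are bounded on $H^s$.
 Finally, $G$ is compact on $L^2$ and bounded on $H^{2s}$, so it is compact on $H^s$ by interpolation.
\end{proof}

In particular, $S$ and $G$ preserve smooth forms, and there is an orthogonal decomposition
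\begin{equation}
 \label{eqn:first-hodge}
 \Omega=\mH\oplus\delta\Omega\oplus\delta^\ast\Omega,\qquad\mH:=\Omega\cap\ker D .
\end{equation}
Thus $[\omega]\mapsto SW\omega$ identifies $E_1$ with $\mH$.
Under this identification $d_1=S\delta^\prime$, and its formal adjoint is $d_1^\ast=S(\delta^\prime)^\ast$.

\begin{definition}
 \label{defn:harmonic}
 The space of \defn{harmonic $(p,q)$-forms on the second page} is
 \[ \cmH^{p,q}:=\{u\in\mC^{p,q}:\delta u=\delta^\ast u=S\delta^\prime u=S(\delta^\prime)^\ast u=0\} . \]
 We set $\cmH:=\bigoplus\cmH^{p,q}$.
\end{definition}

The next theorem is the key step.

\begin{theorem}
 \label{second-hodge}
 The space $\cmH$ is finite-dimensional, and there is an orthogonal decomposition
 \[ \mH=\cmH\oplus d_1\mH\oplus d_1^\ast\mH . \]
\end{theorem}

\begin{proof}
 Since $DS=SD=0$, on smooth forms it holds that
 \[ (1-S)QS=GDQS=GRS,\qquad SQ(1-S)=SQDG=SRG . \]
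 Therefore the formally self-adjoint operator
 \begin{equation}
  \label{eqn:L}
  L:=D+SQS+(1-S)Q(1-S)=(D+Q)-GRS-SRG
 \end{equation}
 commutes with $S$ and restricts to $d_1+d_1^\ast$ on $\mH$.
 By Lemma~\ref{structure}, the operator $D+Q$ is elliptic and $R\in\Psi^1$.
 By Lemma~\ref{regularity}, the last two terms of~\eqref{eqn:L} are compact from $H^{s+1}$ to $H^s$.
 Hence $L\colon H^{s+1}\to H^s$ is Fredholm of index zero for every $s\in\bZ$.

 Let $k(s)$ be the dimension of the kernel of $L$ in $H^s$.
 The vanishing of the index means that $k(s+1)=k(-s)$.
 Since $k$ is nonincreasing, it is constant.
 Thus every distribution in $\ker L$ is smooth.
 If $g\in\Omega$ is orthogonal to $\ker L$, then $Lu=g$ is solvable in each $H^s$.
 Any two solutions differ by a smooth form, so they are all smooth.
 Therefore $\Omega=\ker L\oplus L\Omega$.
 Applying $S$ gives
 \[ \mH=\ker(d_1+d_1^\ast)\oplus(d_1+d_1^\ast)\mH . \]
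 Since $d_1^2=0$, the first summand is $\cmH$, and the spaces $\cmH$, $d_1\mH$, and $d_1^\ast\mH$ are mutually orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
 Theorem~\ref{second-hodge} implies that $E_2^{p,q}\cong\cmH^{p,q}$ is finite-dimensional.
 Since $E_\infty^{p,q}$ is a subquotient of $E_2^{p,q}$, we obtain~\eqref{eqn:frolicher}.

 Suppose that $M$ is oriented.
 By Stokes' theorem and a comparison of bidegrees, each of $\dbbar$ and $d^\prime$ is, up to sign, its own transpose for the pairing $\int_M\omega\wedge\omega^\prime$.
 Hence the pairing descends to $E_1$ and then to $E_2$.

 Let $u\in\cmH^{p,q}$ be nonzero.
 By Lemma~\ref{weight}, $W^\ast$ preserves smooth forms.
 Thus there is an $\omega^\prime\in\mC^{n+1-p,n-q}$ such that $\int_M\omega\wedge\omega^\prime=(W\omega,u)$ for all $\omega\in\mC^{p,q}$.
 The equation $\delta^\ast u=0$ gives $\dbbar\omega^\prime=0$.
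 The form $(\delta^\prime)^\ast u$ is annihilated by $\delta^\ast$ and by $S$, so~\eqref{eqn:first-hodge} gives a smooth $y$ with $(\delta^\prime)^\ast u=\delta^\ast y$.
 Hence $\int_Md^\prime\omega\wedge\omega^\prime=(W\dbbar\omega,y)$ for all $\omega\in\mC^{p-1,q}$, which shows that $d^\prime\omega^\prime$ is $\dbbar$-exact.
 Therefore $\omega^\prime$ defines a class in $E_2^{n+1-p,n-q}$, and its pairing with the class of $W^{-1}u$ is $\|u\|^2\neq0$.
 Since this holds in every bidegree, the pairing is perfect.
\end{proof}

\section{The exceptional signatures}
\label{sec:exceptional}

In this section we prove Theorem~\ref{exceptional}.
Its first part is a formal consequence of Kohn's theorem.

\begin{proof}[Proof of Theorem~\ref{exceptional}\textup{(i)}]
 By~\eqref{eqn:kohn}, only the rows $q=a$ and $q=a+1$ can contain infinite-dimensional spaces.
 Hence every differential $d_r$, $r\geq2$, has finite rank, with the possible exception of
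 \begin{equation}
  \label{eqn:d2}
  d_2\colon E_2^{p,a+1}\to E_2^{p+2,a},\qquad0\leq p\leq n-1 .
 \end{equation}
 The conclusion follows because the spectral sequence reaches its finite-dimensional limit after finitely many pages.
\end{proof}

This argument also shows that if the source of~\eqref{eqn:d2} is infinite-dimensional, then so is its target.
It therefore suffices to construct a manifold on which every source is infinite-dimensional.

Set $m:=a+1$, so that $n+1=2m$.
Fix a totally real number field of degree $m$.
Its real embeddings identify its ring of integers with a lattice $\mO\subset\bR^m$, closed under componentwise multiplication.
Let $U\subset\mO$ be the group of totally positive units.
By Dirichlet's unit theorem, $\log$ maps $U$ isomorphically onto a lattice in $\bR_0^m:=\{s\in\bR^m:\sum s_j=0\}$.
Set
\[ \cM:=\bR^m\times\bR_0^m\times(\bR^m/2\pi\mO)^2 , \]
with coordinates $(t,s,x,y)$.
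Given a constant $\lambda>0$, define $(z,w)\colon\cM\to(\bC^m/2\pi i\mO)^2$ by
\[ z_j:=e^{s_j}\cos t_j+ix_j,\qquad w_j:=e^{s_j}\Bigl(\lambda\sin t_j+\frac{t_1+\dotsb+t_m}{2\pi}\cos t_j\Bigr)+iy_j . \]
Let $g_j$ add $2\pi$ to $t_j$ and replace $y$ by $y+x$.
Let $u\in U$ act by $(t,s,x,y)\mapsto(t,s+\log u,ux,uy)$.
Then
\begin{equation}
 \label{eqn:equivariance}
 g_j^\ast(z,w)=(z,w+z),\qquad u^\ast(z,w)=(uz,uw) .
\end{equation}
These maps generate a free, proper, cocompact, orientation-preserving action of $\Gamma_0:=\bZ^m\times U$.
Set $\Gamma_1:=(2\bZ)^m\times U$ and $M:=\cM/\Gamma_1$.

\begin{lemma}
 If $\lambda$ is large, then $(z,w)$ is an immersion, and it induces a real-analytic CR structure of signature $(m-1,m)$ on $M$.
\end{lemma}

\begin{proof}
 Locally $(z,w)$ parameterizes the tube over $\Real(z,w)\colon\bR^m\times\bR_0^m\to\bR^{2m}$.
 The Levi form of a tube has the signature of the second fundamental form of its base, and this is unchanged by real linear isomorphisms.
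 By~\eqref{eqn:equivariance}, it suffices to consider a fixed compact set of $(t,s)$.
 There, after dividing $\Real w$ by $\lambda$, the base converges in $C^2$ as $\lambda\to\infty$ to the immersion $(e^{s_j}\cos t_j,e^{s_j}\sin t_j)_{j=1}^m$.
 This parameterizes $\{c\in(\bR^2)^m:\sum\log|c_j|=0\}$.
 The Hessian of $\sum\log|c_j|$ restricts to $\sum dt_j^2-\sum ds_j^2$ on $\bR^m\times\bR_0^m$, which has signature $(m-1,m)$.
 The CR structure descends to $M$ by~\eqref{eqn:equivariance}.
\end{proof}

Set $\sfz:=\sum z_j$ and $\sfw:=\sum w_j$.
Since algebraic integers have integral trace, $e^{k\sfz}$ is a CR function on $\cM$ for each $k\in\bZ$.
It is invariant under every $g_j$.
To form Poincar\'e series from it, we need forms supported where it decays.

Let $\mu\colon\bR\to[0,1]$ be smooth, with $\mu=0$ on $(-\infty,-1]$ and $\mu=1$ on $[1,\infty)$.
Set $\psi(t):=\mu(t+\pi)-\mu(t-\pi)$.
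Using an auxiliary variable $r\in\bR$, define
\[ \alpha:=\bigwedge_{j=1}^md\bigl(\mu(t_j-\pi)\bigr),\qquad\Theta:=\bigwedge_{j=1}^md\bigl(\psi(t_j)\mu(s_j+r)\bigr),\qquad\beta:=\int_\bR(\iota_{\partial_r}\Theta)\,dr . \]
Thus $\alpha$ and $\beta$ are forms on $\bR^m\times\bR_0^m$ of degrees $m$ and $m-1$, respectively.

\begin{lemma}
 \label{beta}
 The forms $\alpha$ and $\beta$ have the following properties:
 \begin{enumerate}
  \item $d\beta=(g_1^\ast-1)\dotsm(g_m^\ast-1)\alpha$.
  \item Their coefficients are bounded, as are all derivatives of these coefficients.
  \item On their supports, $|t_j|\leq\pi+1$ and $\Real\sfz\leq C-\frac12\sum e^{s_j}$.
  \item Over $t\in[-1,1]^m$, the form $\beta$ is the pullback of a compactly supported form on $\bR_0^m$ with integral $\pm1$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 At each point some $s_j$ is nonpositive, so $\Theta=0$ for $r<-1$.
 For $r>1-\min s_j$ we have $\Theta=\bigwedge d(\psi(t_j))=\prod(g_j^\ast-1)\alpha$.
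 Since $\Theta$ is closed, (i) follows.

 The integrand defining $\beta$ vanishes unless $|s_j+r|\leq1$ for some $j$.
 This confines $r$ to a set of measure at most $2m$, which gives~(ii).

 On the support of $\Theta$, each $j$ satisfies either $\bigl||t_j|-\pi\bigr|\leq1$ or $|s_j+r|\leq1$.
 In the first case $\cos t_j\leq-\frac12$, and in the second case $s_j\leq2$.
 On the support of $\alpha$ the first case always holds.
 This gives~(iii).

 Over $[-1,1]^m$ we have $\Theta=\bigwedge d(\mu(s_j+r))$.
 Since $(r,s)\mapsto(s_j+r)_j$ is a linear isomorphism onto $\bR^m$, we obtain~(iv).
\end{proof}

Let $\bV$ be the complex span of the $dz_j$ and $dw_j$.
Then $\bigwedge^p\bV\subset F^p$.
Every $g_j^\ast$ acts on $\bigwedge^\bullet\bV$ by the same automorphism $g$, which fixes $dz_l$ and sends $dw_l$ to $dw_l+dz_l$.
Given a character $\chi\colon\Gamma_0/\Gamma_1\to\{\pm1\}$, set $\chi_j:=\chi(g_j)$ and
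\[ \mP\omega:=\sum_{\gamma\in\Gamma_0}\chi(\gamma)\gamma^\ast\omega,\qquad\Phi:=\prod_{j=1}^m(\chi_jg^{-1}-1) . \]
For $k\geq1$ and $v\in\bigwedge^p\bV$, define
\[ \sfa_k(v):=\mP(e^{k\sfz}v\wedge\alpha),\qquad\sfb_k(v):=\mP(e^{k\sfz}v\wedge\beta) . \]
For $k\leq-1$ we use the same formulas, but replace each $t_j$ by $t_j-\pi$ in $\alpha$ and $\beta$.
On the supports of the translated forms, the bound in Lemma~\ref{beta}(iii) holds for $-\Real\sfz$.

\begin{lemma}
 \label{series}
 The series $\sfa_k(v)$ and $\sfb_k(v)$ define smooth forms on $M$ which lie in $F^p$.
 Moreover,
 \[ d\sfa_k(v)=k\,\sfa_k(d\sfz\wedge v),\qquad d\sfb_k(v)=k\,\sfb_k(d\sfz\wedge v)+(-1)^p\sfa_k(\Phi v) . \]
\end{lemma}

\begin{proof}
 Fix a compact subset of $\cM$.
 By Lemma~\ref{beta}, only finitely many elements of $\bZ^m$ contribute there, and each derivative of a term indexed by $u\in U$ is $O(|u|^Ce^{-c|u|})$ for some $c>0$.
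 Since $U$ is contained in a lattice, the series converge in $C^\infty$.
 The identity $\mP g_j^\ast=\chi_j\mP$ gives
 \[ \mP(e^{k\sfz}v\wedge g_j^\ast\alpha^\prime)=\mP\bigl(e^{k\sfz}(\chi_jg^{-1}v)\wedge\alpha^\prime\bigr) \]
 for every $\bZ^m$-translate $\alpha^\prime$ of $\alpha$.
 The formulas now follow from Lemma~\ref{beta}(i).
\end{proof}

The next lemma is where we use that $g$ is unipotent but not the identity.

\begin{lemma}
 \label{algebra}
 Let $0\leq p\leq2m-2$.
 There are a character $\chi$ and forms $v\in\bigwedge^p\bV$, $v_1\in\bigwedge^{p+1}\bV$, and $v_2\in\bigwedge^{2m-p}\bV$ such that
 \[ \Phi v_1=d\sfz\wedge v,\qquad\Phi v_2=0,\qquad d\sfz\wedge v_2=0,\qquad v\wedge v_2\neq0 . \]
\end{lemma}

\begin{proof}
 The forms $\varpi_j:=dz_j\wedge dw_j$ and $d\sfz\wedge d\sfw$ are fixed by $g$.
 Set $\nu:=\lfloor p/2\rfloor$ and $\varpi:=\varpi_2\wedge\dotsm\wedge\varpi_{\nu+1}$.
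 Empty products equal $1$.

 If $p$ is even, take $\chi_1=1$ and $\chi_j=-1$ for $j\geq2$.
 Set
 \[ v:=\varpi,\qquad v_2:=d\sfz\wedge d\sfw\wedge\varpi_{\nu+2}\wedge\dotsm\wedge\varpi_m . \]
 Then $(g^{-1}-1)v_2=0$ and $\Phi(d\sfw\wedge\varpi)=-(-2)^{m-1}d\sfz\wedge v$.

 If $p$ is odd, then $\nu\leq m-2$.
 Take $\chi_1=\chi_2=1$ and $\chi_j=-1$ for $j\geq3$.
 Set
 \[ v:=\varpi\wedge dz_m,\qquad v_2:=d\sfz\wedge d\sfw\wedge\varpi_{\nu+2}\wedge\dotsm\wedge\varpi_{m-1}\wedge dw_m . \]
 Then $(g^{-1}-1)^2v_2=0$ and $\Phi(d\sfw\wedge\varpi\wedge dw_m)=2(-2)^{m-2}d\sfz\wedge v$.

 In both cases $v\wedge v_2=\varpi_1\wedge\dotsm\wedge\varpi_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exceptional}\textup{(ii)}]
 Let $0\leq p\leq n-1=2m-2$, and choose $\chi,v,v_1,v_2$ as in Lemma~\ref{algebra}.
 For $k,l\geq1$, set
 \[ \omega_k:=\sfa_k(v)+(-1)^pk\,\sfb_k(v_1),\qquad\zeta_l:=\sfb_{-l}(v_2) . \]
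 Lemma~\ref{series} gives $d\omega_k=(-1)^pk^2\sfb_k(d\sfz\wedge v_1)\in F^{p+2}$.
 Thus $\omega_k$ defines a class in $E_2^{p,m}$.
 The same lemma shows that $\zeta_l$ is closed and lies in $F^{2m-p}$.
 Hence the functional $\omega\mapsto\int_M\omega\wedge\zeta_l$ annihilates $F^{p+1}$ and all exact forms, and so it descends to $E_2^{p,m}$.

 Let $\beta^\prime$ be the translate of $\beta$ used to define $\zeta_l$.
 Since $\sfb_k(v_1)\in F^{p+1}$ and $\gamma^\ast\zeta_l=\chi(\gamma)\zeta_l$, unfolding the first series gives
 \[ \int_M\omega_k\wedge\zeta_l=2^m\sum_{\gamma\in\Gamma_0}\chi(\gamma)\int_{\cM}e^{k\sfz}v\wedge\alpha\wedge\gamma^\ast\bigl(e^{-l\sfz}v_2\wedge\beta^\prime\bigr) . \]
 The form $\alpha\wedge\gamma^\ast\beta^\prime$ has top degree in $(t,s)$.
 We may therefore replace $v\wedge\gamma^\ast v_2$ by a constant multiple of the volume form in $(x,y)$, and this multiple is nonzero for $\gamma=1$.
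 If $u$ is the $U$-component of $\gamma$, then the integrand depends on $x$ only through $\exp\bigl(i\sum(k-lu_j)x_j\bigr)$.
 Since $\prod u_j=1$, the integral vanishes unless $k=l$ and $u=1$.
 In that case the supports of $\alpha$ and $\gamma^\ast\beta^\prime$ are disjoint unless $\gamma=1$, and $\int\alpha\wedge\beta^\prime=\pm1$ by Lemma~\ref{beta}(iv).

 We conclude that $\int_M\omega_k\wedge\zeta_l$ is nonzero exactly when $k=l$.
 Therefore the classes of the $\omega_k$ are linearly independent in $E_2^{p,a+1}$.
\end{proof}

\section{Two further examples}
\label{sec:examples}

We first show that the bound~\eqref{eqn:frolicher} is attained in every signature.
In the strictly pseudoconvex case, this example is covered by Case's theorem on Sasakian manifolds~\cite{Case}.

\begin{example}
 \label{ex:equality}
 Let $M$ be the unit circle bundle of a hermitian holomorphic line bundle over a closed K\"ahler manifold $Y$.
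 Let $T$ generate the circle action and let $\theta$ be the connection form.
 The filtered complex $\Omega$ is the direct sum of the invariant forms and the forms of mean zero.
 On the second summand, $\iota_T\mathcal{L}_T^{-1}$ is a contracting homotopy which maps $F^p$ to $F^{p-1}$, so this summand contributes nothing to $E_2$.
 On the first summand, $\dbbar$ and $d$ give the mapping cones of multiplication by $d\theta$ on the Dolbeault and de Rham complexes of $Y$, respectively.
 By the Hodge decomposition of $Y$, their cohomologies have the same dimension in each total degree.
 Therefore $\dim H^k(M;\bC)=\sum_{p+q=k}\dim E_2^{p,q}$ for all $k$.
 The bundle $\mO(1,-1)$ over $\bP^a\times\bP^b$ gives signature $(a,b)$.
\end{example}

Lastly, we show that embeddability alone does not imply finiteness.

\begin{example}
 \label{ex:embedded}
 Let $n\geq2$ and set
 \[ M:=\bigl\{(z,v):v_0^3+v_1^3+v_2^3+z_1v_0v_1v_2=0,\ |z|^2+(\log|v|)^2=1\bigr\} , \]
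 where $z\in\bC^{n-1}$ and $v\in\bC^3\setminus\{0\}$.
 The cubic curves defined by the first equation are smooth for $|z_1|<3$, so $M$ is a closed, embedded CR manifold of dimension $2n+1$.
 These cubics form a complex surface $Y\subset\{|z_1|<3\}\times\bP^2$, and their modulus is nonconstant.
 The Poincar\'e residue gives a nowhere-vanishing holomorphic two-form $\zeta$ on $Y$.
 For each polynomial $P$, the pullback of $P(z_1)\zeta$ to $M$ is closed and lies in $F^2$, and so it defines a class in $E_2^{2,0}$.

 Suppose that this class vanishes, so that $P\zeta=d\eta$ for some $\eta\in F^1\cap\Omega^1$.
 By averaging, we may assume that $\eta$ is invariant under $v\mapsto e^{it}v$.
 If $T$ generates this action, then $d(\eta(T))=-\iota_Td\eta=0$.
 The restriction of $\eta$ to the circle bundle over a cubic is closed, and this bundle has nonzero degree.
 Hence $\eta(T)=0$.
 The subset $\{z_j=0\text{ for }j\geq2,\ |v|>1\}$ of $M$ is a circle bundle over $Y\cap\{|z_1|<1\}$, and $\eta$ descends to a $(1,0)$-form on its base.
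 Since $d\eta=P\zeta$, this form is holomorphic.

 The periods of holomorphic one-forms on the cubic over $z_1$ are proportional to $(1,\varrho(z_1))$, where $\varrho$ is holomorphic and nonconstant.
 Write the periods of $\eta$ as $c\,(1,\varrho)$.
 Their derivative $c^\prime(1,\varrho)+c\,(0,\varrho^\prime)$ is the period vector of $P\zeta/dz_1$, and so it is also proportional to $(1,\varrho)$.
 Thus $c=0$, and hence $P=0$.
 Therefore $E_2^{2,0}$ is infinite-dimensional.
\end{example}

\end{document}
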